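\documentclass{article}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newenvironment{prf}{\begin{trivlist}\item[]{\bf Proof} }{\hfill $\Box$ \end{trivlist}}
\newenvironment{dfn}{\begin{trivlist}\item[]{\bf Definition} \em }{\end{trivlist}}
\newenvironment{rmk}{\begin{trivlist}\item[]{\bf Remark} }{\end{trivlist}}
\newenvironment{exm}{\begin{trivlist}\item[]{\bf Example} }{\end{trivlist}}

\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\H{{\mathrm H}}
\def\tH{\widetilde{\mathrm H}}
\def\O{{\mathcal O}}
\def\A{{\mathcal A}}
\def\E{{\mathcal E}}
\def\F{{\mathcal F}}
\def\m{{\mathfrak m}}
\def\Ext{{\mathrm{Ext}}}
\def\gr{{\mathrm{gr}\,}}
\def\ev{{\mathrm{ev}}}

\begin{document}

\title{Fourier-Mukai transforms, twistor families, and quantized hyperk\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
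\maketitle

\begin{abstract}
We parametrize the formal non-commutative and gerby deformations of a projective hyperk\"ahler manifold by periods. When $b_2\geq 5$ we prove that a Fourier-Mukai transform extends to a pair of deformations if and only if it matches their periods. For the dual elliptic K3 surfaces $X$ and $Y$ studied by Sawon, the formal twistor family of $X$ is therefore derived equivalent to the deformation quantization of $Y$ whose characteristic class is exactly the complexified symplectic class of the mirror. This correspondence was known to first order and up to a $B$-field correction. We also obtain the derived Torelli theorem for K3 surfaces to all orders.
\end{abstract}

\section{Introduction}

A Fourier-Mukai transform can turn a deformation of complex structure into a non-commutative deformation, and Sawon~\cite{sawon} used this to relate Fourier-Mukai transforms to mirror symmetry. He started from a generic elliptic K3 surface $X$ with a section, its Jacobian $Y$, and the equivalence $\Phi:D^b(X)\rightarrow D^b(Y)$. For a certain K\"ahler class depending on $t\in(1,\infty)$, he showed that the twistor family of $X$ is mirror, in the sense of Gross, to the family of generalized complex structures on $Y$ with complexified symplectic form
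\begin{equation}
\label{sawonform}
B+i\omega=\frac{t\sigma_Y}{2\zeta}-\frac{\zeta t\bar{\sigma}_Y}{2}.
\end{equation}
He also showed that $\Phi$ matches the two families to first order in $\zeta$, up to a $B$-field correction $-\bar{\sigma}_Y/2t$. He asked which deformation of $D^b(Y)$ belongs to the second family, what the correction means, and whether $\Phi$ extends to infinite order.

In this article we answer these questions over $\C[[\zeta]]$. The deformation of $Y$ is the quantization whose characteristic class is the Laurent polynomial (\ref{sawonform}). The transform extends to it to all orders, for every $t$, with no correction. This is a case of a theorem about arbitrary formal deformations and arbitrary equivalences of hyperk\"ahler manifolds of any dimension.

The first order theory is due to Toda~\cite{toda}. Ben-Bassat, Block, and Pantev~\cite{bbp} treated dual tori to infinite order, and Antweiler and Block~\cite{ab} have recently studied Fourier-Mukai duality for generalized complex tori. Huybrechts, Macr\`i, and Stellari~\cite{hms} deformed kernels along formal twistor families of K3 surfaces in a situation where both sides stay commutative. The closest result is that of Arinkin, Block, and Pantev~\cite{abp}: for a coherent kernel, every $*$-quantization of $X$ has a unique partner on $Y$ to which the equivalence extends. What we add is the identification of this partner. Macr\`i and Stellari~\cite{ms} proved a derived Torelli theorem for first order deformations of K3 surfaces and posed the problem of extending it to all orders, which we solve in Corollary~\ref{torelli}.

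We use Fedosov's description of quantizations~\cite{fedosov,nt,bgnt}, superconnections in the manner of Block~\cite{block}, and Taelman's results on the cohomology of hyperk\"ahler manifolds~\cite{taelman}. Our formula is the one suggested by the algebraic index theorem (cf.~\cite{nt,baranovsky}), but the proof does not use that theorem. Instead we show that the map on periods induced by $\Phi$ is conformal. By Liouville's theorem it is then determined by its $2$-jet, which can be found from Hochschild cohomology and commutative deformations.

Our categorical results are formal in $\zeta$. We do not prove Homological Mirror Symmetry for the individual members of the families; Section~6.2 contains what we can say in that direction.

\section{Statement of results}

Let $X$ be a projective hyperk\"ahler (i.e., irreducible holomorphic symplectic) manifold of dimension $2n$, with holomorphic two-form $\sigma=\sigma_X$. Its extended Mukai space is
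$$\tH(X)=\C\alpha\oplus\H^2(X,\C)\oplus\C\beta.$$
The pairing is the Beauville-Bogomolov form on $\H^2$, while $\alpha$ and $\beta$ are isotropic, orthogonal to $\H^2$, and satisfy $(\alpha,\beta)=-1$. For a K3 surface this is the complexified Mukai lattice. Put
$$V_X=\C\alpha\oplus\H^{1,1}(X)\oplus\C\beta\qquad\mbox{and}\qquad\tau=\bar{\sigma}/(\sigma,\bar{\sigma}).$$
The formal arcs through $[\sigma]$ in the quadric of isotropic lines are
$$p(a)=\sigma+a-\tfrac12(a,a)\tau,\qquad a=\hbar\alpha+s+b\beta\in\zeta V_X[[\zeta]].$$
We write $\Theta=\sigma+s-\frac12(a,a)\tau$ for the $\H^2$ component of $p(a)$. If $\hbar\neq0$ then
\begin{equation}
\label{exp}
p(a)=\hbar\left(\alpha+\theta+\tfrac12(\theta,\theta)\beta\right),\qquad\mbox{where }\theta=\Theta/\hbar.
\end{equation}

In Section~4 we construct a deformation $\A_X(a)$ of $\O_X$ with period $p(a)$. It is a DQ-algebroid over $\C[[\zeta]]$ in the sense of Kashiwara and Schapira~\cite{ks}. If $\hbar=0$ it is the complex deformation with period $\Theta$, twisted by the gerbe with $B$-field $b\tau$. If $\hbar\neq0$ it is a Fedosov quantization with characteristic class $\theta$. Let $D^b(X,a)$ be the derived category of bounded complexes of right $\A_X(a)$-modules with coherent cohomology, and let $\gr$ denote derived reduction modulo $\zeta$. A {\em kernel} from $(X,a)$ to $(Y,a')$ is such a complex over $\A_X(a)^{op}\boxtimes\A_Y(a')$.

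An equivalence $\Phi:D^b(X)\rightarrow D^b(Y)$ induces a real Hodge isometry $\phi:\tH(X)\rightarrow\tH(Y)$, recalled in Section~3.1. We always take $\sigma_Y=\phi(\sigma_X)$, so that $\phi(p(a))=p(\phi(a))$.

\begin{thm}
\label{main}
Let $X$ and $Y$ be projective hyperk\"ahler manifolds with $b_2\geq5$, and let $\Phi:D^b(X)\rightarrow D^b(Y)$ be an equivalence with kernel $P$. Let $a\in\zeta V_X[[\zeta]]$ and $a'\in\zeta V_Y[[\zeta]]$. There is a kernel $K$ from $(X,a)$ to $(Y,a')$ with $\gr K\cong P$ if and only if
$$a'=\phi(a).$$
Such a kernel is invertible, and gives an equivalence $D^b(X,a)\rightarrow D^b(Y,\phi(a))$ extending $\Phi$.
\end{thm}

The condition on $b_2$ holds for K3 surfaces and for all known hyperk\"ahler manifolds. Applied to twistor families, the theorem gives the following.

\begin{thm}
\label{twistor}
Let $\Phi$ be as above and let $\omega$ be a K\"ahler class on $X$. Scale $\sigma_X$ so that $(\sigma_X,\bar{\sigma}_X)=2(\omega,\omega)$, write $\phi(\omega)=r\alpha+\ell+m\beta$, and suppose that $r\neq0$. There are holomorphic families of generalized complex structures $\mathcal{I}_{\zeta}$ on $X$ and $\mathcal{J}_{\zeta}$ on $Y$, for $\zeta\in\P^1$, such that:
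\begin{enumerate}
\item $\mathcal{I}_{\zeta}$ is the twistor family of $\omega$,
\item $\mathcal{J}_0$ and $\mathcal{J}_{\infty}$ are the complex structures of $Y$ and $\overline{Y}$, and every other $\mathcal{J}_{\zeta}$ is a $B$-field transform of a symplectic structure, with
$$B_{\zeta}+i\omega_{\zeta}=\theta_{\zeta}:=\frac1r\left(\frac{\sigma_Y}{2\zeta}+\ell-\frac{\zeta\bar{\sigma}_Y}{2}\right),$$
\item $\Phi$ extends to an equivalence from the derived category of the formal twistor space of $X$ to that of the quantization of $Y$ with characteristic class $\theta_{\zeta}$, and its kernel extends to no other $\A_Y(a')$,
\item for every $\zeta\in\P^1$, the cohomological transform $\Phi^H$ takes the class of the pure spinor of $\mathcal{I}_{\zeta}$ to that of $\mathcal{J}_{\zeta}$, up to scale.
\end{enumerate}
\end{thm}

Sawon's families are the case $r=1/t$ and $\ell=0$. If $r=0$, Theorem~\ref{main} still identifies the partner of the twistor family, which is then a complex deformation twisted by a gerbe.

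\begin{cor}
\label{torelli}
Let $X$ and $Y$ be projective K3 surfaces. There is an invertible kernel from $(X,a)$ to $(Y,a')$ if and only if some orientation preserving isometry of the integral Mukai lattices takes the line spanned by $p(a)$ to the line spanned by $p(a')$.
\end{cor}

Section~3 collects the facts we need about $\Phi$, and Section~4 constructs the algebroids. Theorem~\ref{main} and Corollary~\ref{torelli} are proved in Section~5, and Theorem~\ref{twistor} in Section~6.1.

\section{Fourier-Mukai transforms}

\subsection{The period quadric}

The Looijenga-Lunts-Verbitsky algebra $\mathfrak{so}(\tH(X))$ acts on $\H^{\bullet}(X,\C)$. The subring generated by $\H^2$ is an irreducible submodule, isomorphic to the submodule of $\mathrm{Sym}^n\tH(X)$ generated by $\alpha^n$. Taelman proved that $\Phi^H$ identifies these Lie algebras and these submodules for $X$ and $Y$~\cite[Theorems A and B]{taelman}.

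Taking $n$th powers gives an equivariant map $\nu$ from the isotropic cone of $\tH(X)$ to $\H^{\bullet}(X,\C)$, homogeneous of degree $n$, with $\nu(\alpha)=1$. For $\theta$, $B$, and $x$ in $\H^2$ with $(x,x)=0$ we have
\begin{equation}
\label{nu}
\nu\left(\alpha+\theta+\tfrac12(\theta,\theta)\beta\right)=e^{\theta},\qquad\nu\left(x+(B,x)\beta\right)=e^Bx^n/n!.
\end{equation}
The first formula is equivariance. The second follows by putting $\theta=B+x/\epsilon$ and letting $\epsilon\rightarrow0$.

The map $\nu$ embeds the quadric as the unique closed orbit in the projectivized submodule, so $\Phi^H$ induces an isomorphism of quadrics. They have dimension $b_2\geq3$, so this isomorphism comes from a linear similitude $\phi$, which we can take to be real. It takes $\C\sigma_X$ to $\C\sigma_Y$ because $\Phi^H$ preserves $\H^{2n,0}$. Its multiplier is therefore positive, and we rescale it to an isometry. Thus $\phi(V_X)=V_Y$ and
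\begin{equation}
\label{equivariant}
\Phi^H\circ\nu=C\,\nu\circ\phi
\end{equation}
for a constant $C\neq0$. This determines $\phi$ up to sign. For K3 surfaces we take $\phi=\Phi^H$.

\subsection{Hochschild cohomology}

Let $I^K:HH^{\bullet}(X)\rightarrow HT^{\bullet}(X)=\bigoplus\H^p(X,\Lambda^qT)$ be the HKR isomorphism corrected by the square root of the Todd class. It is a ring isomorphism. The resulting action of $HH^{\bullet}(X)$ on $\H^{\bullet}(X,\C)$ by contraction is compatible with $\Phi^H$ and with the isomorphism $\Phi^{HH}$ of Hochschild cohomology~\cite{crv,ms}. The module $\H^{\bullet}(X,\C)$ is free of rank one, generated by $\sigma^n$, we have $HH^k(X)\cong\H^k(X,\C)$, and $HH^2(X)$ acts through $\mathfrak{so}(\tH(X))$~\cite[Section 2]{taelman}. An element $u\in HH^2(X)$ lowers the Hodge degree, so it maps $\sigma$ into $V_X$, maps $V_X$ into $\C\tau$, and kills $\tau$. Put $\iota(u)=u\sigma$.

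\begin{lem}
\label{iota}
The map $\iota:HH^2(X)\rightarrow V_X$ is an isomorphism. Under $I^K$ it takes $\H^0(\Lambda^2T)$ to $\C\alpha$ and $\H^2(\O)$ to $\C\beta$, and on $\H^1(T)$ it is contraction with $\sigma$. Moreover $\iota\circ\Phi^{HH}=\phi\circ\iota$, and $u^{2n}=0$ if and only if $\iota(u)$ is isotropic.
\end{lem}

\begin{prf}
Equivariance gives $u\cdot\nu(\sigma)=d\nu_{\sigma}(\iota u)$. By (\ref{nu}), $d\nu_{\sigma}$ takes $\alpha$, $s$, and $\beta$ to $\sigma^{n-1}/(n-1)!$, $s\sigma^{n-1}/(n-1)!$, and $\tau\sigma^n/n!$. This gives the description of $\iota$, and with (\ref{equivariant}) it gives the compatibility with $\Phi$. Finally $e^{zu}\sigma=p(z\,\iota u)$ for $z\in\C$. Applying $\nu$ and taking the coefficient of $z^{2n}$ yields
$$u^{2n}\cdot\nu(\sigma)/(2n)!=\left(-\tfrac12(\iota u,\iota u)\right)^n\nu(\tau).$$
\end{prf}

Convolution with $P$ gives ring isomorphisms
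$$HH^{\bullet}(X)\stackrel{h_X}{\longrightarrow}\Ext^{\bullet}(P,P)\stackrel{h_Y}{\longleftarrow}HH^{\bullet}(Y)$$
with $\Phi^{HH}=h_Y^{-1}h_X$. Under the uncorrected HKR isomorphism, $h_X$ and $h_Y$ are contraction with the exponential of the Atiyah class of $P$, up to a universal non-zero constant on each summand~\cite[Section 5]{toda}. In particular
\begin{equation}
\label{ext}
\Ext^1(P,P)=\Ext^{4n-1}(P,P)=\Ext^{4n+1}(P,P)=0,\qquad\Ext^{4n}(P,P)\cong\C.
\end{equation}

\section{The construction of the algebroids}

\subsection{Weyl bundles}

We recall Fedosov's formalism in the holomorphic setting~\cite{nt,bgnt}. From now on $(R,\m)$ is a quotient of a power series ring over $\C$ in finitely many variables, tensor products are completed, and commutators are graded. Put $\kappa=i/2\pi$.

Let $J=\prod_k\mathrm{Sym}^kT^*$, where $T$ is the holomorphic tangent bundle regarded as a smooth bundle. Local coordinates $z^j$ give fibre coordinates $y^j$, and we write $\partial_j=\partial/\partial y^j$. A subscript $k$ on a section of $J$ denotes its part of degree $k$ in $y$. Let $\Pi$ be the Poisson tensor of $\sigma$. For $\hbar\in\m$, let $W$ be $J\otimes R$ with the Moyal product
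$$f*g=\sum_k\frac{(\kappa\hbar/2)^k}{k!}\,\Pi^{i_1j_1}\cdots\Pi^{i_kj_k}\,\partial_{i_1}\cdots\partial_{i_k}f\;\partial_{j_1}\cdots\partial_{j_k}g.$$
The bracket $\{f,g\}=[f,g]/\kappa\hbar$ is an even power series in $\hbar$, so it is defined for every $\hbar$, including zero.

Fix a symplectic connection $\nabla$ on $T$. Then $\nabla^2=\{\rho,-\}$ with $\rho$ quadratic in $y$. For a smooth $W$-valued one-form $\gamma\in\Omega^1(W)$ put
$$D=\nabla+\{\gamma,-\}\qquad\mbox{and}\qquad F(\gamma)=\rho+\nabla\gamma+\tfrac12\{\gamma,\gamma\}.$$
Then $D^2=\{F(\gamma),-\}$ and $DF(\gamma)=0$.

A smooth choice of formal Darboux coordinates identifies $J$ with the bundle of jets of holomorphic functions. Its flat connection is $D^0=\nabla+\{\gamma^0,-\}$, where $\{\gamma^0_1,-\}=-\sum dz^j\partial_j$ and $F(\gamma^0)=\sigma$; the last equation fixes our sign for $\Pi$. Setting $y=0$ and taking the part of type $(0,\bullet)$ gives a quasi-isomorphism of complexes of fine sheaves
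$$\ev:(\Omega^{\bullet}(J),D^0)\rightarrow(\Omega^{0,\bullet},\bar{\partial}).$$

Suppose that $\hbar=0$, that $\gamma\equiv\gamma^0$ modulo $\m$, and that $F(\gamma)$ is a closed scalar form. Let $\F$ be the ideal of forms generated by the $2n$ coefficients of $\gamma_1$, so that $\F^{2n+1}=0$. The constant term of $F(\gamma)$ shows that
\begin{equation}
\label{varpi}
\varpi:=\tfrac12\{\gamma_1,\gamma_1\}=F(\gamma)-d\gamma_0\in\F^2.
\end{equation}
This closed form is the holomorphic symplectic form of a deformation of the complex structure, whose $(1,0)$-forms generate $\F$.

\subsection{The universal family}

Represent $\H^2(X,\C)$ by harmonic forms for some K\"ahler metric, so that $\Theta$ becomes a closed two-form.

\begin{prp}
\label{family}
Over $R=\C[[\hbar,s,b]]$, the ring of formal functions on $V_X$, there are $\gamma\in\Omega^1(W)$ and $c\in\Omega^2(W)$, reducing to $\gamma^0$ and $0$, such that
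$$F(\gamma)=\Theta+\kappa\hbar c\qquad\mbox{and}\qquad Dc=0.$$
Moreover $\gamma$ is even in $\hbar$ and independent of $b$, and $c=-b\tau/\kappa$ when $\hbar=0$.
\end{prp}

\begin{prf}
We first solve the equations over $\C[[\hbar,s]]$ with $\sigma+s+g\tau$ in place of $\Theta$. Here $g\in\m$ is unknown, and we ask that $\gamma$ and $g$ be even in $\hbar$ and that $c$ be odd. Suppose the errors
$$e=F(\gamma)-\sigma-s-g\tau-\kappa\hbar c\qquad\mbox{and}\qquad e'=Dc$$
vanish modulo $\m^k$. Then $De=-\kappa\hbar e'$ and $De'=\{e,c\}$ vanish modulo $\m^{k+1}$, so the terms of order $k$ in $e$ and $e'$ are $D^0$-closed. As $\H^3(X,\O)=0$, we can remove that of $e'$ by changing $c$ in order $k$. As $\H^2(X,\O)=\C\tau$, we can remove that of $e$ by changing $\gamma$ and $g$ in order $k$. Each change affects the other error only in higher order. Since $e$ is even and $e'$ is odd, the parities can be maintained. The induction produces a solution.

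When $\hbar=0$, the form (\ref{varpi}) has $\varpi^{2n}=0$, so $\sigma+s+g\tau$ is isotropic by Fujiki's relation. Hence $g=-\frac12(s,s)+\hbar^2g'$ for some $g'$. Now replace $c$ by $c-(b-\hbar g')\tau/\kappa$. Since $\Theta=\sigma+s+(\hbar b-\frac12(s,s))\tau$, the required equations hold.
\end{prf}

Note that $D^2=[c,-]$. Substituting an arc $a\in\zeta V_X[[\zeta]]$ gives data $(\hbar,\gamma,c)$ over $\C[[\zeta]]$.

\begin{dfn}
The algebroid $\A_X(a)$ has as local objects the forms $e\in\zeta\Omega^1(W)$ with $De+e*e+c=0$. The morphisms from $e$ to $e'$ are the sections $f$ of $W$ with $Df+e'*f-f*e=0$.
\end{dfn}

On a Stein open set objects exist and are all isomorphic, because $\H^2(\O)$ and $\H^1(\O)$ vanish there. The endomorphisms of $e$ are the flat sections for $\gamma+\kappa\hbar e$, and $F(\gamma+\kappa\hbar e)=\Theta$ is central. They are therefore Fedosov star algebras, and $\A_X(a)$ is a DQ-algebroid deforming $\O_X$ (cf.~\cite{bgnt}). For $\hbar\neq0$ its {\em characteristic class} is $\kappa$ times the Weyl curvature $\Theta/\kappa\hbar$, which is $\theta$. The factor $\kappa$ is the usual normalization of Chern classes.

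If $\hbar=b=0$ then $c=0$, and $\A_X(a)$ is the sheaf of algebras $\ker D$. The constant term of $Df=0$ says that $df_0\in\F$. So $f\mapsto f_0$ maps $\ker D$ to the structure sheaf of the complex deformation defined by $\varpi$, which has period $\Theta$. This map is an isomorphism, since it is one modulo $\zeta$.

The opposite algebroid is given by $(-\hbar,\gamma,-c)$. Multiplying $\sigma$, $a$, and $\gamma$ by a common constant changes none of $*$, $D$, and $c$, so only the line spanned by $p(a)$ matters.

\begin{rmk}
To first order $\hbar$, $s$, and $b$ give the Poisson, complex, and gerby deformations, which span $HT^2(X)$. The family has smooth base and is thus versal, so every formal deformation of $\O_X$ in the sense of~\cite{bgnt} is some $\A_X(a)$. Theorem~\ref{main} holds for any of the auxiliary choices made above.
\end{rmk}

\section{Deformation theory}

\subsection{Deformations of the kernel}

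Let $a\in V_X\otimes\m$ and $a'=\hbar'\alpha+s'+b'\beta\in V_Y\otimes\m$. On $X\times Y$ take the product of the opposite data for $(X,a)$ and the data for $(Y,a')$, so that
$$D=\nabla+\{\gamma_X,-\}+\{\gamma_Y,-\}\qquad\mbox{and}\qquad c=c_Y-c_X.$$
Represent $P$ by a bounded complex $E$ of holomorphic vector bundles. Choose compatible connections on them, with curvature $F_E$, and include these in $D$. Let $\E_R=\Omega^{\bullet}(X\times Y,\mathrm{End}\,E\otimes W)$, with its total grading. For $A\in\E_R^1$ put
$$\mu(A)=F_E+c+DA+A*A\qquad\mbox{and}\qquad d_A=D+[A,-].$$
Then $d_A^2=[\mu(A),-]$ and $d_A\mu(A)=0$.

Identify the jets of sections of $E$ with $E\otimes J$. The flat connection on jets and the differential of $E$ together give $A^0\in\E^1_{\C}$ with $\mu(A^0)=0$. The map $\ev$ is a quasi-isomorphism from $(\E_{\C},d_{A^0})$ to the Dolbeault algebra computing $\Ext^{\bullet}(P,P)$. Truncating to $1$-jets shows that the $\ev(\partial_jA^0)$ are the components of the Atiyah class of $P$, up to sign. By a {\em solution} for $(a,a')$ we mean an $A\equiv A^0$ modulo $\m$ with $\mu(A)=0$.

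For $\xi\in V_X$ let $o_X(\xi)$ be the derivative of $\mu$ with respect to $a$ in the direction $\xi$, with $A$ and $a'$ held fixed. Define $o_Y(\xi)$ for $\xi\in V_Y$ in the same way. Differentiating $d_A\mu=0$ shows that at a solution these are cocycles. We write $o^0_X$ and $o^0_Y$ for their classes in $\Ext^2(P,P)$ at $A^0$.

\begin{lem}
\label{first}
There are linear automorphisms $M_X^-$ of $V_X$ and $M_Y^+$ of $V_Y$ such that
$$o^0_X=-h_X\iota^{-1}M_X^-\qquad\mbox{and}\qquad o^0_Y=h_Y\iota^{-1}M_Y^+.$$
Each depends only on the data of Proposition~\ref{family} on its own manifold, acts on $\H^{1,1}$ by a scalar, and has $\beta$ as an eigenvector.
\end{lem}

\begin{prf}
At the origin
$$o_Y(\xi)=\tfrac{\kappa}{2}(\partial_{\xi}\hbar')\,\Pi^{jk}\partial_jA^0\,\partial_kA^0+\{\partial_{\xi}\gamma_Y,A^0\}+\partial_{\xi}c_Y.$$
Its image under $\ev$ is the contraction of the exponential Atiyah class with an element of $HT^2(Y)$. Up to universal non-zero constants, the three components of this element are
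$$(\partial_{\xi}\hbar')\Pi,\qquad\Pi^{jk}\ev(\partial_j\partial_{\xi}\gamma_Y)\frac{\partial}{\partial z^k},\qquad\mbox{and}\qquad\ev(\partial_{\xi}c_Y).$$
For $\xi=\alpha$ the first is non-zero. For $\xi=\beta$ only the third is present, and it equals $-\tau/\kappa$. For $\xi\in\H^{1,1}$ only the second is present. In that case $x=\partial_{\xi}\gamma_Y$ satisfies $D^0x=\xi$, whose constant term is
$$dx_0-\sum dz^j\wedge\partial_jx_1=\xi.$$
The $(0,2)$-part shows that $x_0^{0,1}$ is $\bar{\partial}$-closed, hence $\bar{\partial}$-exact. The $(1,1)$-part then shows that $\sum dz^j\wedge\ev(\partial_jx)$ has Dolbeault class $-\xi$. So the second component is a fixed non-zero multiple of $\sigma_Y^{-1}\xi$.

The Todd correction in $I^K$ fixes $\H^1(T)$ and $\H^2(\O)$. The claim for $Y$ now follows from Lemma~\ref{iota} and the description of $h_Y$. The argument for $X$ is the same.
\end{prf}

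The next lemma is the form taken here by the theorem of Arinkin, Block, and Pantev~\cite{abp}.

\begin{lem}
\label{Psi}
There is an invertible formal map $\Psi:(V_X,0)\rightarrow(V_Y,0)$ such that, over any $R$, a solution for $(a,a')$ exists if and only if $a'=\Psi(a)$. Its derivative at the origin is $(M_Y^+)^{-1}\phi M_X^-$.
\end{lem}

\begin{prf}
Let $I\subset R$ be an ideal with $\m I=0$, and suppose we have $a'$ and a solution $A$ modulo $I$. Lift them arbitrarily. Then $\mu(A)$ is a cocycle in $\E_{\C}^2\otimes I$. Since $o^0_Y$ is bijective, we can change $a'$ to make it exact, and then change $A$ to make it zero. Applying this to the universal $a$ constructs $\Psi$ together with a solution. The derivative is given by $o_X^0+o_Y^0\circ d\Psi_0=0$ and Lemmas~\ref{iota} and~\ref{first}.

For uniqueness, the gauge group $1+\m\E_R^0$ acts on solutions by $A\mapsto g*A*g^{-1}-Dg*g^{-1}$. We show by induction that if $A'$ and $A''$ are solutions for $(a,a')$ and $(a,a'')$, then $a'=a''$ and they are gauge equivalent. We may assume that the data agree modulo $I$. Subtracting the equations gives $o_Y^0(a''-a')=0$, so $a''=a'$. Then $A''-A'$ is a cocycle in $\E^1_{\C}\otimes I$. It is exact by (\ref{ext}), so it is removed by a gauge transformation in $1+\E^0_{\C}\otimes I$.
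\end{prf}

\subsection{Conformal invariance}

Let $S$ be the ring of formal functions on $V_X$, and let $A$ be a solution over $S$ for $(a,\Psi(a))$. By the homological perturbation lemma, $(\E_S,d_A)$ is homotopy equivalent to $\Ext^{\bullet}(P,P)\otimes S$ with a differential that vanishes modulo $\m$. By (\ref{ext}), the module $\H^{4n}(\E_S)$ is therefore free of rank one, and its reduction is $\Ext^{4n}(P,P)$.

\begin{prp}
\label{conformal}
There are generators $e_X$ and $e_Y$ of $\H^{4n}(\E_S)$ such that
$$[o_X(\xi)]^{2n}=(\xi,\xi)^ne_X\qquad\mbox{and}\qquad[o_Y(\xi)]^{2n}=(\xi,\xi)^ne_Y$$
for $\xi$ in $V_X\otimes S$ and $V_Y\otimes S$, respectively. Consequently $M_X^-$ and $M_Y^+$ are similitudes, and $\Psi$ is conformal: $d\Psi(\xi)\in V_Y\otimes S$ is isotropic whenever $\xi\in V_X$ is.
\end{prp}

\begin{prf}
We treat $Y$; the case of $X$ differs only by signs. As both sides are polynomial in $\xi$, we may take $\xi\in V_Y$. For the moment regard $a$ and $a'$ as independent variables, with $A$ depending only on $a$, and invert $\hbar'$. Put $D'=D-\{\gamma_Y,-\}$ and $\tilde{A}=A+\gamma_Y/\kappa\hbar'$. By Proposition~\ref{family},
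$$\mu=F_E-c_X+D'\tilde{A}+\tilde{A}*\tilde{A}+\frac{\rho_Y}{\kappa\hbar'}-\frac{\theta_Y}{\kappa}.$$
Let $N=\sum y^j\partial_j$ be the Euler operator in the fibre variables of $Y$, and put
$$\delta=\partial_{\xi}+\frac{\partial_{\xi}\hbar'}{2\hbar'}N.$$
The Moyal product is homogeneous when $\hbar'$ has weight two and these variables have weight one, so $\delta$ is a derivation of $*$. It commutes with $D'$, and it kills $F_E$, $c_X$, and $\rho_Y/\hbar'$. Hence
$$o_Y(\xi)+\frac{\partial_{\xi}\hbar'}{2\hbar'}N\mu=\delta\mu=d_A(\delta\tilde{A})-\frac1{\kappa}\partial_{\xi}\theta_Y.$$
Multiplication by $\hbar'^2$ clears all denominators. Now substitute $a'=\Psi(a)$, so that $\mu=0$. We obtain
\begin{equation}
\label{key}
\hbar'^2[o_Y(\xi)]=-\kappa^{-1}[\hbar'^2\partial_{\xi}\theta_Y]\qquad\mbox{in }\H^2(\E_S).
\end{equation}
The right hand side comes from the ring homomorphism $\H^{\bullet}(Y,\C)\otimes S\rightarrow\H^{\bullet}(\E_S)$ given by scalar forms.

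The vector $\partial_{\xi}p(a')=\xi-(a',\xi)\tau$ has square $(\xi,\xi)$. Computing the same square from (\ref{exp}) gives
$$(\xi,\xi)=\hbar'^2(\partial_{\xi}\theta_Y,\partial_{\xi}\theta_Y).$$
Raise (\ref{key}) to the power $2n$ and use Fujiki's relation on $Y$. This gives
$$\hbar'^{4n}[o_Y(\xi)]^{2n}=(\xi,\xi)^n\eta$$
for an element $\eta\in\H^{4n}(\E_S)$ independent of $\xi$. As $\Psi$ is invertible, $\hbar'$ is a non-zero element of the domain $S$. The formula thus holds with $e_Y=[o_Y(\xi_0)]^{2n}$ for any $\xi_0$ of square one. By Lemmas~\ref{iota} and~\ref{first}, $o^0_Y(\xi)^{2n}$ vanishes exactly when $M^+_Y\xi$ is isotropic. So $e_Y$ is non-zero modulo $\m$, and $M_Y^+$ preserves the isotropic cone.

Finally, the total derivative of $\mu=0$ along $\xi\in V_X$ is
$$d_A(\partial_{\xi}A)+o_X(\xi)+o_Y(d\Psi(\xi))=0.$$
Therefore $(d\Psi(\xi),d\Psi(\xi))^ne_Y=(\xi,\xi)^ne_X$, which proves that $\Psi$ is conformal.
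\end{prf}

\subsection{The commutative locus}

\begin{lem}
\label{commutative}
Suppose that $a'=\Psi(a)$ over $R$ and that $\hbar=\hbar'=0$. Then $a'=\phi(a)$.
\end{lem}

\begin{prf}
Put $B=b\tau_X$ and $B'=b'\tau_Y$, so that $\kappa c=B-B'$. Let $\F=\F_X+\F_Y$, in the notation of Section~4.1. Let $G$ be the curvature of the superconnection on $E$ obtained by adding the constant term $A_0$ of a solution to the connection. The constant term of $\mu=0$ says that
$$\kappa G+B-B'\in\F.$$
The quadratic term of $F(\gamma)=\Theta$ is
$$\rho+\nabla\gamma_2+\tfrac12\{\gamma_2,\gamma_2\}=-\{\gamma_1,\gamma_3\},$$
so the connections $\nabla+\{\gamma_2,-\}$ on the cotangent bundles of $X$ and $Y$ also have curvature in $\F$. By Chern-Weil theory the class $e^{B-B'}\mathrm{ch}(P)Td_{X\times Y}^{1/2}$ is represented by a sum of closed forms $v_k$ of degree $2k$ with $v_k\in\F^k$.

Since $\varpi_X^n\F_X=0$, the fibre integral $\int_X\varpi_X^nv_k$ lies in $\F_Y^k$. It has degree $2k-2n$, so it vanishes for $k<2n$. It vanishes for $k>2n$ because $\F_Y^{2n+1}=0$. For $k=2n$ it equals $f\varpi_Y^n$ for some function $f$, and $df\wedge\varpi_Y^n=0$. Working order by order in $\m$, and using that holomorphic functions on $Y$ are constant, we find that $f\in R$. Thus
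$$\Phi^H(e^B\Theta_X^n)=f\,e^{B'}\Theta_Y^n,$$
and $f$ is a unit. By (\ref{nu}) and (\ref{equivariant}), $\nu(\phi(p(a)))$ is a unit multiple of $\nu(p(a'))$. As $\nu$ gives a closed embedding of the quadric, $\phi(p(a))$ is a multiple of $p(a')$. The coefficient of $\sigma_Y$ is one in both, so they are equal.
\end{prf}

\subsection{Rigidity}

\begin{thm}
\label{linear}
We have $\Psi=\phi$.
\end{thm}

\begin{prf}
Note that $\hbar=-(a,\beta)$, so $\hbar$ vanishes precisely on $\beta^{\perp}=\H^{1,1}\oplus\C\beta$.

We first show that $M_X^{\pm}$ are scalars. Apply the preceding results to the autoequivalence $\otimes L$ of $D^b(X)$, with the same data on both copies of $X$. Its isometry $\phi_L$ fixes $\beta$ and takes $s\in\H^{1,1}$ to $s+(c_1(L),s)\beta$. So the derivative $(M_X^+)^{-1}\phi_LM_X^-$ preserves $\beta^{\perp}$, and Lemma~\ref{commutative} over $\C[\epsilon]/(\epsilon^2)$ gives
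$$M_X^+\phi_L=\phi_LM_X^-\qquad\mbox{on }\beta^{\perp}.$$
Taking $L$ trivial shows that $M_X^+$ and $M_X^-$ agree on $\beta^{\perp}$. Taking $L$ ample shows that their eigenvalue on $\beta$ is equal to their eigenvalue $\lambda_X$ on $\H^{1,1}$. The similitudes $M_X^{\pm}/\lambda_X$ thus fix $\beta^{\perp}$ pointwise. They take $\alpha$ to an isotropic vector in $\alpha+\C\beta$, which must be $\alpha$. Hence $M_X^{\pm}=\lambda_X$, and likewise $M_Y^{\pm}=\lambda_Y$.

Return to $\Phi$, and put $\beta'=\phi^{-1}(\beta)\in V_X$. We have $d\Psi_0=(\lambda_X/\lambda_Y)\phi$. Choose $\xi\neq0$ orthogonal to $\beta$ and $\beta'$. Lemma~\ref{commutative} applies to $a=\epsilon\xi$ over $\C[\epsilon]/(\epsilon^2)$, and gives $\lambda_X=\lambda_Y$.

So $g=\phi^{-1}\Psi$ is conformal and tangent to the identity. Suppose it is not the identity, and let $g_k$ be its first non-zero homogeneous term of degree $k\geq2$. Then $(\partial_{\xi}g_k,\xi)=0$ for all isotropic $\xi$, i.e., $g_k$ is a conformal Killing field. Liouville's theorem, in its infinitesimal form, says that in dimension at least three such fields have degree at most two, and that the quadratic ones are
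$$g_2(a)=(a,a)w-2(w,a)a$$
for a constant vector $w$. So $k=2$ and $w\neq0$. If $\xi$ is not isotropic, then $g_2(\xi)/(\xi,\xi)$ is the reflection of $w$ in $\xi^{\perp}$, so $g_2(\xi)\neq0$.

Apply Lemma~\ref{commutative} to $a=\epsilon\xi+\epsilon^2\xi'$ over $\C[\epsilon]/(\epsilon^3)$. Here $g(a)=a+\epsilon^2g_2(\xi)$, so the lemma says that $g_2(\xi)=0$ provided
\begin{equation}
\label{conditions}
(\xi,\beta)=(\xi,\beta')=0,\qquad(\xi',\beta)=0,\qquad(\xi'+g_2(\xi),\beta')=0.
\end{equation}
If $\beta$ and $\beta'$ are independent, we can solve for $\xi'$ whenever $\xi\in\langle\beta,\beta'\rangle^{\perp}$. This subspace of $V_X$ has dimension $b_2-2>b_2/2$, so it contains a non-isotropic vector, and we have a contradiction. This is the only use of the hypothesis $b_2\geq5$.

If $\beta'$ is a multiple of $\beta$, take $\xi'=0$. As $g_2(\beta)=-2(w,\beta)\beta$, the conditions (\ref{conditions}) hold for $\xi=\beta$, and hence $(w,\beta)=0$. They then hold for every $\xi\in\beta^{\perp}$, and an ample class gives the contradiction.
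\end{prf}

With Lemma~\ref{Psi}, this decides when the kernel deforms over any $R$, so it also covers deformations of finite order and in several parameters.

\subsection{Equivalences of categories}

It remains to pass between solutions and kernels. We use the following results of Kashiwara and Schapira for DQ-algebroids on compact complex manifolds~\cite[Sections 1.4--1.6, 3.1, and 3.2]{ks}.
\begin{itemize}
\item A bounded cohomologically complete complex is coherent if its reduction is coherent. A complete module without $\zeta$-torsion whose higher cohomology vanishes on all open sets is cohomologically complete.
\item A coherent complex with zero reduction is zero.
\item Convolution is associative, preserves coherence, and commutes with $\gr$.
\item For coherent complexes, $\mathrm{RHom}$ commutes with $\gr$ and has finitely generated cohomology over $\C[[\zeta]]$.
\end{itemize}

\begin{prf}{\bf of Theorem~\ref{main}}
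Let $R=\C[[\zeta]]$ and $\A=\A_X(a)^{op}\boxtimes\A_Y(a')$, which is the algebroid of the product data. For any $A\in\E^1_R$ lifting $A^0$, define a graded right $\A$-module $\mathcal{N}$ with an operator $d$ as follows. To a local object $e$ it assigns the sheaf $\Omega^{\bullet}(E\otimes W)$, with
$$dx=Dx+A*x-(-1)^{|x|}x*e.$$
Morphisms act by right multiplication. The square of $d$ is left multiplication by $\mu(A)$, and $\mathcal{N}/\zeta\mathcal{N}$ is quasi-isomorphic to $P$.

Suppose $a'=\phi(a)$. By Theorem~\ref{linear} we can take $A$ to be a solution. Then $K=(\mathcal{N},d)$ is a bounded complex of complete, torsion-free, fine sheaves with $\gr K\cong P$. It is therefore a kernel.

Conversely, let $K$ be a kernel with $\gr K\cong P$. We construct a solution order by order. Suppose that $\mu(A)=\zeta^ko$, so that $K_k=\mathcal{N}/\zeta^k\mathcal{N}$ is a complex, and that the natural morphism $K\rightarrow P\cong K_1$ lifts to $f:K\rightarrow K_k$. The complex $K_k$ has the torsion-free resolution $\mathcal{N}[1]\oplus\mathcal{N}$ with differential
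$$(x,x')\mapsto(-dx-o*x',\ \zeta^kx+dx').$$
Reduction gives a triangle
$$P[1]\longrightarrow\gr K_k\longrightarrow P\longrightarrow P[2]$$
whose last map is, up to sign, the class of $o$ modulo $\zeta$. The morphism $\gr f$ splits the triangle, so this class vanishes. After changing $A$ by a multiple of $\zeta^k$, we have $\mu(A)\equiv0$ modulo $\zeta^{k+1}$. The obstruction to lifting $f$ to $K_{k+1}$ lies in
$$\Ext^1_{\A}(K,P)\cong\Ext^1(P,P)=0,$$
so the induction continues. In the limit we obtain a solution, and $a'=\phi(a)$ by Lemma~\ref{Psi} and Theorem~\ref{linear}.

For invertibility, apply the first part to $\Phi^{-1}$ to obtain a kernel $K'$ from $(Y,a')$ to $(X,a)$. Let $Q$ be the convolution of $K$ and $K'$ on $X\times X$, and let $\Delta$ be the diagonal bimodule of $\A_X(a)$. Both reduce to $\O_{\Delta}$. Since $HH^1(X)=0$, Nakayama's lemma gives $\Ext^1(\Delta,Q)=0$. The isomorphism of the reductions therefore lifts to a morphism $\Delta\rightarrow Q$. Its cone has zero reduction, so $Q\cong\Delta$. The same argument applies on $Y\times Y$.
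\end{prf}

\begin{prf}{\bf of Corollary~\ref{torelli}}
The isometries induced by equivalences $D^b(X)\rightarrow D^b(Y)$ are precisely the orientation preserving Hodge isometries of the integral Mukai lattices~\cite{hms}. An invertible kernel reduces to the kernel of an equivalence, whose isometry matches the periods by Theorem~\ref{main}. Conversely, an isometry matching the periods is a Hodge isometry, as we see by setting $\zeta=0$. If it preserves orientation it comes from an equivalence, which extends by Theorem~\ref{main}.
\end{prf}

\begin{exm}
On a K3 surface the spherical twist in $\O_X$ takes $\alpha$ to $-\beta$. So the quantization with characteristic class $\sigma/\zeta$ is derived equivalent to the purely gerby deformation with $B$-field $-\zeta\tau$. This is an analogue for every projective K3 surface of the duality for tori in~\cite{bbp}.
\end{exm}

\section{Mirror symmetry}

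\subsection{The two families}

\begin{prf}{\bf of Theorem~\ref{twistor}}
Define $\mathcal{I}_{\zeta}$ by (1). Its period is
$$\sigma_{\zeta}=\sigma_X+2\zeta\omega-\zeta^2\bar{\sigma}_X=p(2\zeta\omega),$$
and its pure spinor is $\sigma_{\zeta}^n$.

The second family is a constant $B$-field transform of Gualtieri's interpolation between complex and symplectic structures~\cite{gualtieri,sawon}. Represent $\ell$ by a closed real $(1,1)$-form. For $\zeta\neq0,\infty$ the form
$$\mathrm{Im}\,\theta_{\zeta}=\frac{1+|\zeta|^2}{2r}\,\mathrm{Im}(\sigma_Y/\zeta)$$
is symplectic. The closed form $\zeta^ne^{\theta_{\zeta}}$ is a polynomial of degree $2n$ in $\zeta$. For reasons of type, its constant and leading coefficients are non-zero multiples of $\sigma_Y^n$ and $\bar{\sigma}_Y^n$. It therefore defines a holomorphic family $\mathcal{J}_{\zeta}$ over $\P^1$ satisfying (2).

By Section~4.2 and the local Torelli theorem, $\A_X(2\zeta\omega)$ is the structure sheaf of the formal twistor space. Theorem~\ref{main} gives the unique partner $a'=2\zeta(r\alpha+\ell+m\beta)$. It has $\hbar'=2r\zeta$ and $\Theta_Y=\sigma_Y+2\zeta\ell-\zeta^2\bar{\sigma}_Y$, so its characteristic class is $\theta_{\zeta}$. This proves (3). Part (4) follows from (\ref{exp}), (\ref{nu}), and (\ref{equivariant}).
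\end{prf}

\begin{exm}
Let $X$ be an elliptic K3 surface whose N\'eron-Severi group is generated by a section $C$ and a fibre $F$, and let $\Phi$ be the transform to the Jacobian $Y$, normalized as in~\cite[Section 3]{sawon}. Then
$$\phi(\alpha)=-C-F,\qquad\phi(\beta)=F,\qquad\phi(C)=\alpha+\beta,\qquad\phi(F)=-\beta.$$
For $t>1$ the class $\omega=(C+(t^2+1)F)/t$ is K\"ahler, and $\phi(\omega)=\alpha/t-t\beta$. So $\theta_{\zeta}$ is the class (\ref{sawonform}), and the families of Theorem~\ref{twistor} are the ones that Sawon proved to be mirror partners. In this case (4) was observed in~\cite[Section 5.2]{sawon}. Part (3) says that the mirror map on these families agrees to all orders with the map on deformations induced by $\Phi$.
\end{exm}

\begin{rmk}
We can now account for the $B$-field correction. Since $M^+_Y$ is a scalar, it is the corrected isomorphism $I^K$ that matches a first order deformation with the derivative of its period, as Sawon suggested it might be. Toda's coordinates use the uncorrected isomorphism. The two differ by a term in $\H^2(Y,\O)$ proportional to the contraction of $\hbar'\Pi$ with $c_2(Y)$. This is the Rozansky-Witten class, which measures the gerbe already carried by the quantization with class $\sigma_Y/\hbar'$~\cite[Section 5.3]{bgnt}. In the example $\hbar'=2\zeta/t$, which explains why the correction is proportional to $1/t$.
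\end{rmk}

\subsection{Lagrangian objects}

Modules over a quantization are expected to model $A$-branes, with the holonomic modules corresponding to Lagrangian branes (see Kapustin~\cite{kapustin} and Mladenov~\cite{mladenov}). A coherent module is holonomic if its support after inverting $\zeta$ is Lagrangian. This support is always coisotropic~\cite{ks}, so on a K3 surface the condition is that it is not the whole surface.

\begin{prp}
In the example above, every coherent module over the quantization of $Y$ is holonomic if and only if $t^2$ is irrational.
\end{prp}

\begin{prf}
Let $\mathcal{M}$ be a coherent module and let $\mathcal{M}'$ be its quotient by $\zeta$-torsion. The support of $\mathcal{M}[\zeta^{-1}]$ is that of the sheaf $\mathcal{M}'/\zeta\mathcal{M}'$, whose rank is the rank of $\gr\mathcal{M}$. So all coherent modules are holonomic if and only if all coherent complexes have reductions of rank zero.

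By Theorem~\ref{twistor}(3) these reductions are the $\Phi(\gr G)$, for $G$ a coherent complex on the formal twistor space. The formulae for $\phi$ show that $\Phi(\gr G)$ has rank $j$, where $c_1(\gr G)=jC+kF$. The determinant of $\gr G$ extends to the formal twistor space, so
$$0=(jC+kF).\omega=\left(j(t^2-1)+k\right)/t.$$
If $t^2$ is irrational this forces $j=0$. If $t^2$ is rational there is a solution with $j\neq0$. The corresponding line bundle has class orthogonal to $\sigma_{\zeta}$, so it extends and gives an object of non-zero rank.
\end{prf}

For irrational $t^2$, inverting $\zeta$ thus turns $\Phi$ into an equivalence between the general fibre of the formal twistor family and a category of holonomic modules on the mirror. For rational $t^2$ space-filling objects are needed as well. This is a formal counterpart of Homological Mirror Symmetry for the two families, and it falls short of the conjecture itself. Hacking and Keating~\cite{hk} have proved the conjecture over $\C((q))$ for K3 surfaces with integral K\"ahler class, where the mirror has Picard rank $19$. Here the symplectic class is in general irrational and the mirror is not algebraic, and we do not know how to compare our category with the Fukaya category at a fixed $\zeta\neq0$.

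\end{document}
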